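# Self-tuning catalysts in two-stroke quantum engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A catalyst can lift the efficiency of a two-qubit, two-stroke engine above the Otto value, but the known protocols approach the Carnot limit only when designed for the given bath temperatures. We show that this tuning can be left to the catalyst. One fixed work stroke with $O(D\log^4D)$ catalyst levels reproduces, to resolution $O(D^{-2})$ and throughout any compact window of temperatures, the best efficiency allowed to any tuned $D$-level catalyst. With $d$ levels, a fixed stroke can reach a worst-case Carnot gap $O(1/d)$, which is optimal, or a mean gap $O(\log^9d/d^2)$, which is optimal up to the logarithm. Coherence is necessary. Without it the mean gap is $\Omega(d^{-3/2})$, and for randomly applied swaps its optimal order is $d^{-1/2}$.

---

Catalysts take part in a process and are handed back unchanged. They entered quantum information through entanglement theory [1] and are now a standard tool of quantum thermodynamics [2]. Even finite-dimensional ones can activate passive states [3] and improve cooling [4].

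Łobejko, Biswas, Mazurek and Horodecki [5] added a $d$-level catalyst to the two-stroke engine built from a hot and a cold two-level system (TLS), and obtained the efficiency $1-\omega_c/(d\omega_h)$. This was extended to $1-m\omega_c/(d\omega_h)$ with $m\le d$ [6], and carried over to refrigerators [7] and continuous engines [8]. Each such protocol is a fixed gear, exchanging hot and cold quanta in a ratio set by the stroke. When the baths drift, it either runs backwards or falls behind the Carnot value. Its gap over a range of temperatures therefore stays finite, however large the catalyst.

In this Letter we construct a catalyst that selects its own gear. Put $r=\beta_h\omega_h/(\beta_c\omega_c)$, and let $\lceil r\rceil_D$ be the least fraction strictly above $r$ with denominator at most $D$. No $D$-level engine exceeds $1-(\omega_c/\omega_h)\lceil r\rceil_D$, even when tuned to the temperatures. For every large $D$ we give a single stroke, with $d=O(D\log^4D)$, that produces work with

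$$\eta>1-\frac{\omega_c}{\omega_h}\left(\Big\lceil r+\frac5{D^2}\Big\rceil_D+\frac1{D^2}\right) \tag{1}$$

throughout a prescribed window of temperatures. Up to this resolution, it performs at once as well as all protocols of Refs. [5,6] with at most $D$ levels. We prove the following bounds on the gap to Carnot efficiency.

| Stroke with at most $d$ levels | Worst-case gap | Mean gap |
|---|---|---|
| any, retuned at each temperature | $\Omega(1/d)$ | $\Omega(1/d^2)$ |
| fixed, coherent (two constructions) | $O(1/d)$ | $O(\log^9d/d^2)$ |
| fixed, incoherent | $\Omega(1/d)$ | $\Omega(d^{-3/2})$ |
| best fixed, incoherent and symmetric | $\Theta(d^{-1/2})$ | $\Theta(d^{-1/2})$ |

Engines that adapt through feedback have been proposed before [9–11], and work can be extracted optimally from many copies of an unknown state [12,13]. To our knowledge, the efficiency of an untuned engine has not been determined as a function of its dimension. We borrow three ideas: sensing a coin's bias by small coherent rotations (Aaronson and Drucker [14]), energy filtering by a chain of levels (see Whitney [15]), and bounding finite-memory estimation through spanning trees (Leighton and Rivest [16]).

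*Two-stroke engine.* We use the model of Ref. [5]. The TLSs have Hamiltonians $\omega_h\hat n_h$ and $\omega_c\hat n_c$. They enter each cycle in a product thermal state $\tau$, with populations $\tau_i$, $i\in\{00,01,10,11\}$ (hot TLS first). Write $a=\beta_h\omega_h$ and $b=\beta_c\omega_c$, so that $r=a/b$.

The work stroke is a unitary $U$ on the TLSs and the catalyst. The heat stroke rethermalizes the TLSs. A catalyst state is *cyclic* if $\mathrm{Tr}_{hc}[U(\tau\otimes\rho)U^\dagger]=\rho$. The time average of any initial state converges to a cyclic one. Our guarantees hold for all cyclic states, so the catalyst needs no preparation.

Let $N_h$ be the mean number of quanta lost by the hot TLS, and $N_c$ the mean number gained by the cold one. Then

$$W=\omega_hN_h-\omega_cN_c,\qquad \eta=1-\frac{\omega_c}{\omega_h}\frac{N_c}{N_h},\qquad \eta_C=1-\frac{\omega_c}{\omega_h}\,r .$$

The gap is $\eta_C-\eta$, with $\eta=0$ whenever $W\le0$. The window $\mathcal W$ is a compact rectangle with nonempty interior in the region $0<\beta_h<\beta_c$. Means refer to the uniform measure on $\mathcal W$. Implicit constants depend only on $\mathcal W$, $\omega_h$ and $\omega_c$.

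*Tuned efficiency (known temperatures).* We begin with a benchmark that follows from passivity. Every stroke and cyclic state satisfy

$$N_c\ge\xi N_h\qquad\text{for } r\le\xi\le\lceil r\rceil_d . \tag{2}$$

To see this, let $q_k$ be the eigenvalues of $\rho$ and put $E_i=\xi n_h(i)+n_c(i)$. We seek numbers $h_k$ such that

$$\tau_iq_k>\tau_jq_l\ \Longrightarrow\ h_k-h_l\le E_j-E_i .$$

Such difference constraints are solvable if their right-hand sides have a nonnegative sum around every simple cycle of catalyst levels. That sum is $m-\xi n$, where $n=\sum[n_h(i)-n_h(j)]\le d$ and $m=\sum[n_c(j)-n_c(i)]$. Multiplying the premises around the cycle cancels the $q_k$ and gives $m>rn$. If $n\ge1$, then $m/n\ge\lceil r\rceil_d\ge\xi$. If $n\le0$, then $m>rn\ge\xi n$. Hence the $h_k$ exist.

The populations $\tau_iq_k$ are then passive for the energies $E_i+h_k$, whose mean no doubly stochastic map can lower. The mean of $h$ is unchanged by cyclicity, and (2) follows.

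Thus an engine has $N_h>0$ and $N_c/N_h\ge\lceil r\rceil_d$. At a rational point $r=p/q$ of the window, $\lceil r\rceil_d-r\ge1/(qd)$. Moreover, only $O(d^2)$ admissible fractions lie in the range of $r$, so the mean of $\lceil r\rceil_d-r$ is $\Omega(d^{-2})$. This proves the first row of the table.

The case $\xi=r$ of (2) is the Clausius inequality. It gives a criterion that we use repeatedly:

$$\xi>r\ \text{ and }\ \xi N_h-N_c>0\quad\Longrightarrow\quad N_h>0\ \text{ and }\ N_c/N_h<\xi. \tag{3}$$

If also $\xi<\omega_h/\omega_c$, as in all our constructions at large dimension, then $W>0$.

We also need a standard fact about Farey fractions. Consecutive fractions of order $Q$, with denominators $q\le q'$, bound a cell of length

$$1/(qq')\le2/(qQ). \tag{4}$$

A bounded range meets $O(q)$ cells whose smaller denominator is $q$.

*Resonant networks.* Both coherent strokes will be built from networks whose nodes contain *ports* and *filters*.

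- A port $v$ has an integer label $(n,m)$ and a temperature-dependent energy $y_v$.
- A filter $f$ has a length $s$ and a constant energy $E_f$.
- A link $e:X\to X'$ joins a port of the node $X$ to a filter of a different node $X'$. It inherits the port's label $(n_e,m_e)$, and has detuning $y=y_v-E_f$ and gain $w_e=e^{bm_e-an_e}$.

The rate of a link is

$$R_e=\frac{(3/4)^{2s}}{|\det(y-K)|^2},\qquad K=\frac1{32}\sum_{p=1}^{s-1}\big(|p\rangle\langle p+1|+\mathrm{h.c.}\big)-\frac{i\tau_{00}}{16}|1\rangle\langle1| . \tag{5}$$

The matrix $K$ has no real eigenvalue. A corresponding eigenvector would vanish at site 1, and hence everywhere, since $K$ is tridiagonal. From $\|K\|\le1/8$ we obtain

$$\Big(\frac6{8|y|+1}\Big)^{2s}\le R_e\le\Big(\frac6{8|y|-1}\Big)^{2s}, \tag{6}$$

where the upper bound requires $|y|>1/8$. In particular, $R_e\ge1$ for $|y|\le1/2$, and $R_e\le(6/7)^{2s}$ for $|y|\ge1$.

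Nodes carry weights $u_X$, and links carry fluxes $J_e=R_e(w_eu_X-u_{X'})$. Conservation of flux at each node is the stationarity condition of a Markov chain. For a connected network it has a unique solution with $u=1$ at a chosen root, and this solution is positive. The currents are

$$j_h=\sum_en_eJ_e,\qquad j_c=\sum_em_eJ_e .$$

The *size* of a network is its number of ports, plus its total filter length, plus, for each node, the length of a shortest lattice path from the origin through its port labels.

*From networks to strokes.* Suppose the port energies of a connected network are affine in the excited populations $x_h,x_c$ of the TLSs. We show that for each $\delta>0$ there is a fixed stroke, with $d=O(\text{size})$, such that on all of $\mathcal W$ and in every cyclic state

$$(N_h,N_c)=\lambda\,(j_h+\delta_h,\ j_c+\delta_c),\qquad\lambda>0,\quad|\delta_h|,|\delta_c|<\delta. \tag{7}$$

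Furthermore, for each $D$ there is a function $\tilde r$, with $|\tilde r-r|\le D^{-2}$ on $\mathcal W$, such that (7) also holds for energies affine in $\tilde r$, with $d=O(\text{size}\cdot\log^2D)$.

The proof uses successive limits. By compactness of $\mathcal W$ and of the state space, each limit is uniform once it is established along convergent sequences of temperatures and stationary states.

(a) *Levels.* Assign to the TLS transition $i\to j$ the label change $(n_h(i)-n_h(j),\,n_c(j)-n_c(i))$. It multiplies $e^{bm-an}$ by $\tau_i/\tau_j$. The transitions $10\to00$, $00\to01$ and $01\to10$ give the steps $(1,0)$, $(0,1)$ and $(-1,-1)$, which sum to zero and generate $\mathbb Z^2$.

Lay out each node as a directed path of catalyst levels, made of at least one such step and starting at label $(0,0)$. The path contains a separate level for each port, and a separate *anchor* with label $(-1,1)$ for each filter. The filter itself consists of $s$ further levels $|f,p\rangle$ with label $(0,0)$. This takes $O(\text{size})$ levels.

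For the three transitions above, put $L_{i\to j}=\sum\sqrt{\gamma c}\,|\text{next}\rangle\langle\text{previous}|$. The sum runs over all steps of that type, and the numbers $c\in[1,2]$ are all distinct. Put $L_{11\to00}=8^{-1/2}\sum_f|f,1\rangle\langle\text{anchor}_f|$ and $L_{j\to i}=L_{i\to j}^\dagger$. The remaining $L$ vanish for now. Finally, define

$$H_0=\sum_vy_v|v\rangle\langle v|+\sum_f\Big[E_f\sum_p|f,p\rangle\langle f,p|+\frac1{32}\sum_{p<s}\big(|f,p\rangle\langle f,p+1|+\mathrm{h.c.}\big)\Big],$$

$$G=\sum_eg_e\big(|f_e,s\rangle\langle v_e|+\mathrm{h.c.}\big),\qquad g_e^2=8\cdot32^{2s-2}(3/4)^{2s}.$$

(b) *The stroke.* Let $\hat H$ be $H_0+gG$ with $x_h,x_c$ replaced by the operators $\hat n_h,\hat n_c$, and set

$$U=\exp\Big(-i\theta\hat H-i\sqrt\theta\sum_{i\ne j}|j\rangle\langle i|\otimes L_{i\to j}\Big). \tag{8}$$

This unitary contains no temperatures, and $U^T=U$. Expanding in $\theta$, as usual for repeated interactions [17], the catalyst changes per cycle by $\theta\mathcal L\rho+O(\theta^{3/2})$, where

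$$\mathcal L\rho=-i[H_0+gG,\rho]+\sum_{i\ne j}\tau_i\Big(L_{i\to j}\rho L_{i\to j}^\dagger-\tfrac12\{L_{i\to j}^\dagger L_{i\to j},\rho\}\Big).$$

To the same order, $N_h$ and $N_c$ are $\theta$ times the rates at which the jumps change the two components of the label. As $\theta\to0$, cyclic states approach stationary states of $\mathcal L$. The temperatures now appear in $H_0$, with no accompanying dissipation. This is how the catalyst senses them.

(c) *Uncoupled nodes.* Let $\mathcal L_0$ be $\mathcal L$ at $g=0$. By detailed balance it annihilates every diagonal operator with entries $u_Xe^{bm-an}$. These operators exhaust its kernel, by Frigerio's argument [18], which we recall.

If $\mathcal L_0^\dagger A=0$, then $\mathcal L_0^\dagger(A^\dagger A)=\sum\tau_i[L_{i\to j},A]^\dagger[L_{i\to j},A]$. This has zero mean in a faithful stationary state, so $A$ commutes with every $L$, and then with $H_0$. For the path operators, the nonzero eigenvalues of $L^\dagger L$ are simple. The first level of each path is therefore an eigenvector of $A$. That level generates its whole node under the $L$ and $H_0$, so $A$ is a scalar on each node. The kernel thus has one dimension per node.

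(d) *Weak links.* As $g\to0$, a stationary state $\rho$ tends to an element $\rho_*$ of this kernel, and

$$[G,\rho_*]=\sum_eg_e(w_eu_X-u_{X'})\big(|f_e,s\rangle\langle v_e|-\mathrm{h.c.}\big).$$

By (c), $\mathcal L_0$ is invertible on the blocks between different nodes. The part of $\rho$ in these blocks is therefore $ig\mathcal L_0^{-1}[G,\rho_*]+o(g)$.

No jump operator acts on both a filter level and a port. Hence, for $\psi$ supported on a filter,

$$\mathcal L_0|\psi\rangle\langle v|=i\,(y+i\gamma_v/2-K)\,|\psi\rangle\langle v|,$$

where $\gamma_v=O(\gamma)$ is the escape rate from $v$. Put $\mathcal G=(y+i\gamma_v/2-K)^{-1}$. The probability flux from port to filter is

$$-2gg_e\,\mathrm{Im}\langle f,s|\rho|v\rangle=g^2g_e^2\,(w_eu_X-u_{X'})\,(-2\,\mathrm{Im}\,\mathcal G_{ss})+o(g^2).$$

The resolvent identity gives

$$-2\,\mathrm{Im}\,\mathcal G_{ss}=\gamma_v\|\mathcal G|s\rangle\|^2+\frac{\tau_{00}}8|\mathcal G_{1s}|^2>0 .$$

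As $\gamma\to0$, $|\mathcal G_{1s}|$ tends to the cofactor ratio $32^{1-s}/|\det(y-K)|$. Therefore $-2g_e^2\,\mathrm{Im}\,\mathcal G_{ss}\to\tau_{00}R_e$, with $R_e$ as in (5).

Stationarity of each node's population gives conservation of flux. Next, $H_0$ preserves labels, while a link lowers the label by $(n_e,m_e)$. Stationarity of the mean label therefore equates the jump currents with $\sum_en_eJ_e$ and $\sum_em_eJ_e$, up to a common positive factor. Choosing first $\gamma$, then $g$, then $\theta$ small proves (7).

(e) *Sensing the ratio.* Tensor the catalyst with two registers having levels $0,\dots,k$. Let the unused operators $L_{11\to01}$ and $L_{11\to10}$ be $\sqrt\Omega\sum_p|p\rangle\langle p-1|$ on the first and second register, respectively. The registers alone have a unique stationary state $\pi$, with populations proportional to $z_h^pz_c^{p'}$, where $z_h=e^{-a}$ and $z_c=e^{-b}$.

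Let $\hat r$ be diagonal, with entries given by the coefficients of a polynomial $\Pi(z_h,z_c)$ of degree $k$ in each variable. Its mean is

$$\tilde r=\Pi(z_h,z_c)\,\frac{(1-z_h)(1-z_c)}{(1-z_h^{k+1})(1-z_c^{k+1})}.$$

The function $r/[(1-z_h)(1-z_c)]$ is the product of $\ln z_h/(1-z_h)$ and $1/[(1-z_c)\ln z_c]$. Both factors are analytic on $(0,1)$, so on compact subintervals they have polynomial approximations with error exponentially small in $k$. Thus $k=O(\log D)$ gives $|\tilde r-r|\le D^{-2}$.

Now use $\hat r$ in place of $\tilde r$ in $H_0$. As $\Omega\to\infty$, stationary states approach the form $\pi\otimes\rho$. Tracing out the registers shows that $\rho$ is stationary for the generator with $\hat r$ replaced by $\tilde r$. The registers exchange no net heat, since their mean indices are stationary and are changed only by their own jumps. Choosing $\Omega$ after $g$ and before $\theta$ completes the proof.

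*Rings.* Call a link *strong* if $|y|<1$, and *weak* otherwise. Suppose that for some $P\ge2$, $\xi>0$ and $\epsilon>0$ the following hold.

1. The number $\xi$, the number of links and the moduli of all label entries are at most $P$, and $1/P\le u_X\le P$.
2. The strong links form directed rings through the root, otherwise disjoint, together with dead ends. A dead end is a link with an endpoint that meets no other strong link.
3. On each ring, the product of gains over any stretch lies in $[1/P,P]$. The total label obeys $e^{bm-an}-1\ge1/P$ and $\xi n-m\ge1/P$.
4. On at least one ring, all detunings satisfy $|y|\le1/2$.
5. Weak links obey $R_e\max(1,w_e)\le\epsilon$.

Then

$$\xi j_h-j_c\ge P^{-4}-\epsilon P^{O(1)}. \tag{9}$$

Indeed, a weak link carries a flux of at most $\epsilon P$. By conservation, dead ends carry at most $\epsilon P^{O(1)}$, and the fluxes along a ring agree to within $\epsilon P^{O(1)}$.

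Number the links of a ring from the root, and let $\Pi_i$ be the product of the gains after link $i$. The equations $J_i/R_i=w_iu_{i-1}-u_i$ telescope to $\sum_i\Pi_iJ_i/R_i=e^{bm-an}-1$. Each $J_i$ is therefore within $\epsilon P^{O(1)}$ of

$$\bar J=\frac{e^{bm-an}-1}{\sum_i\Pi_i/R_i}>0 .$$

It follows that $\xi j_h-j_c=\sum_{\rm rings}(\xi n-m)\bar J$, up to an error $\epsilon P^{O(1)}$. The ring in condition 4 has all $R_i\ge1$, so its $\bar J$ is at least $P^{-3}$. This proves (9).

If $\epsilon$ is a sufficiently high fixed power of $1/P$, the right side of (9) is uniformly positive. Then (7) and (3) give a stroke with $N_c/N_h<\xi$.

To check the bound on the weights, merge parallel links into one with effective gain $\sum R_ew_e/\sum R_e$. Suppose all effective gains lie in $[1/\Gamma,\Gamma]$. After sorting the weights, consecutive ones differ by a factor of at most $\Gamma$. Otherwise all flux across that cut would point downhill, contradicting conservation. Hence

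$$|\ln u_X|\le(\text{number of nodes})\,\ln\Gamma . \tag{10}$$

*Worst-case efficiency (five nodes).* The first construction lets each bath set one side of the gear. Let $\varphi(x)=\ln[(1-x)/x]$, so that $a=\varphi(x_h)$ and $b=\varphi(x_c)$. Choose a compact interval $I\subset(0,1/2)$ whose interior contains all values of $x_h$ and $x_c$, and put $\Lambda=\max_I|\varphi'|$. For integers $k$ with $k/D\in I$, define

$$n_k=\lfloor D\varphi(k/D)-\Lambda\rfloor,\qquad m_k=\lceil D\varphi(k/D)+\Lambda+1\rceil .$$

Take a root and four nodes $Y_\alpha$, $\alpha\in\{0,1\}^2$. Each of the five has one filter, of energy zero and length $s$.

- The root has ports with labels $(n_k,0)$ and energies $Dx_c-k$. Those with $k\equiv\alpha_1\pmod2$ are linked to $Y_\alpha$.
- The node $Y_\alpha$ has ports with labels $(0,m_k)$ and energies $Dx_h-k$, for $k\equiv\alpha_2\pmod 2$. They are linked to the root.

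Because of the parity rule, at most one strong link enters $Y_\alpha$ and at most one leaves it. If both exist, they form a ring with

$$Db-2\Lambda-1<n<Db,\qquad Da+1<m<Da+2\Lambda+2 .$$

Hence $bm-an>b$. Also $\xi n-m\ge1$ for $\xi=r+C/D$, with a large enough constant $C$. The integers nearest to $Dx_c$ and $Dx_h$ supply the ring of condition 4.

All gains lie within $e^{\pm O(D)}$, so by (10) we may take $P=e^{O(D)}$. By (6), we may take $\epsilon=(6/7)^{2s}e^{O(D)}$, and $s=O(D)$ suffices. The size is $O(D)$. Thus one stroke with $d=O(D)$ has gap $O(1/d)$ on all of $\mathcal W$, matching the bound for tuned engines.

*Efficiency at every temperature (general network).* To obtain (1), the catalyst must choose among about $D^2$ gears. It does so by assembling each gear from binary pieces, under the control of a table stored in the links.

Let $k$ range over the $O(D^2)$ integers within distance 2 of some value of $D^2r$ on $\mathcal W$. Put

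$$r_k=(k+3)/D^2,\qquad m(k)/n(k)=\lceil r_k\rceil_D,\qquad 1\le n(k)\le D .$$

By minimality, $m(k)=\lfloor n(k)r_k\rfloor+1$. Let $B$ be the number of binary digits of $D$, and write $n(k)=\sum_{j\in S(k)}2^j$ with $0\le j<B$. Then

$$\sum_{j\in S(k)}\lfloor2^jr_k\rfloor\le m(k)\le\sum_{j\in S(k)}\big(\lfloor2^jr_k\rfloor+1\big).$$

We can therefore choose $\mu_j(k)\in\{\lfloor2^jr_k\rfloor,\lfloor2^jr_k\rfloor+1\}$ with $\sum_{j\in S(k)}\mu_j(k)=m(k)$.

The network has two halves, one for even and one for odd $k$, which share only the root. Each half has nodes $X_0,\dots,X_B$, with $X_0=X_B$ the root, and nodes $Y_{j\nu}$ for $0\le j<B$ and $\nu=0,\dots,5$. There are two kinds of links, whose filter lengths involve a large constant $C$.

- **Gear links.** The node $Y_{j\nu}$ has ports with labels $(2^j,\mu)$ and energies $(2^j\tilde r-\mu)/3$, for all $\mu\equiv\nu\pmod6$ with $|\mu|\le2^j\max r+6$. They are linked to one filter of $X_{j+1}$, of energy zero and length $s_j=C(2^j+B)$.
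- **Switch links.** Write $k=Dk_1+k_0$ with $0\le k_0<D$. The node $X_j$ has $D$ ports with label $(0,0)$ and energies $D^2\tilde r-k_0$. Each of $X_{j+1},Y_{j0},\dots,Y_{j5}$ has $O(D)$ filters with energies $Dk_1$ and length $CB$. For each $j$, and each $k$ belonging to this half, install one link from port $k_0$ to a filter $k_1$. The filter is that of $X_{j+1}$ if $j\notin S(k)$, and that of $Y_{j\nu}$ with $\nu\equiv\mu_j(k)$ otherwise. The detuning is $D^2\tilde r-k$.

The network is connected. It addresses $O(D^2)$ values of $k$ with only $O(D)$ ports and filters per node, because a resonance involves a *pair* of levels.

In each half, at most one $k$ satisfies $|D^2\tilde r-k|<1$. Each $Y_{j\nu}$ has at most one strong gear link, since its detunings are spaced by 2. If such a $k$ exists, then for $j\in S(k)$

$$|2^j\tilde r-\mu_j(k)|\le1+4/D\le3/2,$$

so the gear link with $\mu=\mu_j(k)$ has $|y|\le1/2$. The strong links of that half then contain a ring with total label $(n(k),m(k))$. All strong links outside such rings are dead ends. The integer nearest to $D^2\tilde r$ supplies the ring of condition 4.

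On any ring we have $r+D^{-2}<r_k<r+5D^{-2}$. With

$$\xi=\lceil r+5D^{-2}\rceil_D+D^{-2},$$

this gives $bm-an>b/D^2$ and $\xi n-m\ge D^{-2}$.

It remains to control the gains. Switch links have gain 1. A gear link has $|\ln w|\le b(3|y|+1)$, which is bounded for $|y|<2$. Each $Y_{j\nu}$ has a gear link with $|y|\le1$, whose rate is at least $(2/3)^{2s_j}$ by (6). Its $O(2^j)$ gear links with $|y|\ge2$ have rates at most $(2/5)^{2s_j}$ and gains at most $e^{O(2^j)}$.

For large $C$, all effective gains are therefore bounded above and below by constants independent of $C$. There are $O(B)$ nodes, so (10) allows $P=D^{O(1)}$, again independently of $C$. By (6), increasing $C$ makes $\epsilon$ smaller than any required power of $1/D$. All five conditions hold, and (1) follows.

The switches contribute $O(DB^2)$ to the size, and the gears $O(D)$. With the two registers, $d=O(D\log^4D)$. By (4), the mean of $\lceil r+5D^{-2}\rceil_D-r$ is at most

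$$5D^{-2}+\sum_{q\le D}O(q)\,(qD)^{-2}=O(\log D/D^2).$$

The mean gap is therefore $O(\log^9d/d^2)$.

*Incoherent catalysts.* An incoherent stroke is a fixed doubly stochastic matrix $T$ on the $4d$ populations. This covers all permutations, their mixtures, and any unitary followed by dephasing of the catalyst. Inequality (2) still applies. The initial state is arbitrary but independent of the temperatures, and currents are long-time averages.

Fix $b$, and let $\mathcal E$ be the set of $r$ in the window at which $N_c<(r+\varepsilon)N_h$. We show that its length satisfies

$$|\mathcal E|=O(\varepsilon d^{3/2}). \tag{11}$$

The gap is then $\Omega(d^{-3/2})$ on at least half of $\mathcal W$.

The catalyst performs a Markov chain with labelled edges $(i,k)\to(j,l)$, of probability $\tau_iT(j,l|i,k)$. Its communicating classes do not depend on the temperatures. None is transient, because for uniform $\tau$ the chain is doubly stochastic.

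Within a class, the stationary probability of $k$ is proportional to the sum, over spanning trees directed to $k$, of the products of their edge probabilities [19]. Adding an edge that leaves $k$ closes exactly one cycle. Bringing all classes to a common denominator gives

$$(N_h,N_c)\propto\sum_Fw_F\,(n_F,m_F),\qquad w_F=c_Fe^{-a\nu_F}, \tag{12}$$

with a positive common factor. Here $F$ consists of a one-cycle graph of this kind on one class and rooted trees on the others, and $(n_F,m_F)$ is the total label change around its cycle. The coefficient $c_F\ge0$ does not depend on $a$. The integer $\nu_F\in[0,d]$ counts the edges of $F$ that start with an excited hot TLS.

Thus $(r+\varepsilon)N_h-N_c$ has the sign of a function $\sum_{\nu=0}^d(\alpha_\nu+\alpha'_\nu a)e^{-\nu a}$. By repeated use of Rolle's theorem, such a function has at most $2d+1$ real zeros unless it vanishes identically. So $\mathcal E$ consists of at most $2d+2$ intervals.

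By (2), $\mathcal E$ contains no fraction with denominator at most $Q=\lfloor1/(\varepsilon d)\rfloor$. We may assume $Q\ge1$, since otherwise (11) is trivial. Each interval then lies in one Farey cell of order $Q$. By (4), the cells with $q\le\sqrt d$ have total length $O(\sqrt d/Q)$. Every other cell has length at most $2/(\sqrt d\,Q)$, and at most $2d+2$ of them are used. This proves (11).

*Swap engines (symmetric strokes).* Now let $T$ be symmetric. This includes the disjoint swaps of Ref. [5], their mixtures, and our own stroke (8) if its catalyst is dephased. In this case

$$|\mathcal E|=O(\varepsilon\sqrt d). \tag{13}$$

Reversing the cycle of $F$ negates its label, replaces $\nu_F$ by $\nu_F-n_F$, and multiplies $w_F$ by $e^{-A_F}$, where $A_F=bm_F-an_F$. Pair each $F$ with its reverse and use $1-e^{-A}=A\int_0^1e^{-tA}dt$. With a common positive factor, (12) becomes

$$N_h\propto\sum_F\int_0^1w_Fe^{-tA_F}\,n_FA_F\,dt,\qquad bN_c-aN_h\propto\sum_F\int_0^1w_Fe^{-tA_F}\,A_F^2\,dt .$$

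Consider the probability distribution $p_a(F,t)\propto n_F^2w_Fe^{-tA_F}$. Up to normalization, it depends on $a$ only through $e^{-aS}$, with $S=\nu_F-tn_F\in[0,d]$. Put $z=m_F/n_F$, so that $A_F=bn_F(z-r)$.

On $\mathcal E$ we have $bN_c-aN_h<b\varepsilon N_h$. Dropping the nonnegative terms with $n_F=0$ on the left gives $\langle(z-r)^2\rangle<\varepsilon\langle z-r\rangle$. By the Cauchy–Schwarz inequality, $\langle(z-r)^2\rangle<\varepsilon^2$. An efficient engine is thus an accurate estimator of $r$.

Take a maximal $4\varepsilon$-separated subset $r_1<\dots<r_M$ of $\mathcal E$, and put $a_i=br_i$. By Chebyshev's inequality, consecutive distributions $p_{a_i}$ are at total variation distance at least $1/2$. By Pinsker's inequality, the sum of their two relative entropies obeys

$$(a_{i+1}-a_i)\big(\langle S\rangle_i-\langle S\rangle_{i+1}\big)\ge1 .$$

Summing gives $\sum_i(a_{i+1}-a_i)^{-1}\le d$. Since the range of $a$ is bounded, Cauchy–Schwarz yields $M=O(\sqrt d)$. Finally $|\mathcal E|\le8\varepsilon M$, which proves (13).

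This order is attained. For a large integer $\ell$, take a path of catalyst levels with marked levels $v_0,\dots,v_{k_{\max}}$, where $k_{\max}=\lceil\ell\max r\rceil+\ell$. From $v_{k-1}$ to $v_k$ the path has $\ell$ steps of type $|00,v\rangle\leftrightarrow|10,v'\rangle$ and $k$ steps of type $|01,v\rangle\leftrightarrow|00,v'\rangle$, so $d=O(\ell^2)$.

In each cycle, apply the shortcut $|00,v_{k-1}\rangle\leftrightarrow|00,v_k\rangle$ with a small probability $ge^k$. Otherwise apply one path swap chosen uniformly at random. As $g\to0$, the marked populations tend to

$$\pi_k\propto\exp[-b(k-\ell r+1/2)^2/2].$$

Flux through shortcut $k$ returns along the path, taking $\ell$ hot quanta and delivering $k$ cold ones. For $\xi=r+C/\ell$ we therefore have, to leading order in $g$,

$$\xi N_h-N_c\propto\sum_{k=1}^{k_{\max}}(\ell r+C-k)\,e^k(\pi_{k-1}-\pi_k).$$

Extending the sum to all integers adds only Gaussian tails, which are negligible for large $\ell$. Summation by parts then gives $\sum_ke^k\pi_k[(e-1)(C+\ell r-k)-e]$. The weight $e^k\pi_k$ is a discrete Gaussian of bounded width, centred within $O(1)$ of $\ell r$. The sum is thus uniformly positive for a large constant $C$, and (3) gives a gap $O(d^{-1/2})$ on all of $\mathcal W$.

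*Work production.* The entropy production $bN_c-aN_h$ is at least the relative entropy of the final state of the hot TLS with respect to its thermal state [20]. By Pinsker's inequality it is at least $2N_h^2$. The work per cycle of any such engine is therefore at most a constant times its gap. Our strokes produce strictly positive work, but they rely on weak couplings, and we give no quantitative lower bound on that work or on the relaxation rate of the catalyst.

*Discussion.* The catalytic gain found in Ref. [5] does not require knowledge of the baths. A single stroke follows the best tuned efficiency across a whole window of temperatures. This costs a constant factor in dimension for the worst-case gap, and a polylogarithmic factor for the pointwise bound (1). No permutation of levels achieves the resulting mean gap. The reason is that spanning trees limit an incoherent catalyst to $O(d)$ intervals of good performance, whereas coherences between pairs of levels supply nearly $d^2$ resonances.

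Several questions remain. We do not know whether the logarithms in the dimension behind (1) can be removed. For non-symmetric incoherent strokes, the optimal mean gap is only located between the orders $d^{-3/2}$ and $d^{-1/2}$. It would also be valuable to find how much work per cycle is compatible with self-tuning, and to carry the construction over to the continuous engines of Ref. [8].
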